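\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pone}{{\mathbb{P}^1}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\title{A short proof of compactness of Hecke operators for $\PGL_2(\C)$ in genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etingof, Frenkel and Kazhdan conjectured that the Hecke operators of the analytic Langlands correspondence are compact. Klyuev proved this for $\PGL_2$ on a complex curve of genus one with parabolic structures. We give a simpler proof. Viewed as a map from the odd component of the moduli space to the even one, a Hecke operator is integration over the orbits of $\C^\times$. Boundedness then follows from the Cauchy--Schwarz inequality, and compactness from the fact that an explicit family of tori generates a power of $\PGL_2$. We also prove self-adjointness and commutativity, and recover Klyuev's explicit formula.
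\end{abstract}

\section{Introduction}

Etingof, Frenkel and Kazhdan~\cite{EFK2} defined Hecke operators for curves over local fields, building on~\cite{BK} and~\cite{Ko}, and conjectured that these operators are compact. They settled the case of $\PGL_2$ on $\Pone$ in~\cite{EFK3}. The case of $\PGL_2$ on a complex curve of genus one is due to Klyuev~\cite{Kl}. This paper gives a simpler proof of his result.

Fix a complex curve $X$ of genus one and distinct points $t_0,\ldots,t_m\in X$, where $m\geq 0$. A parabolic $\PGL_2$-bundle is a $\Pone$-bundle on $X$ with a chosen point in the fiber over each $t_i$. The moduli stack $\Bun$ of such bundles has two components, $\Bun_0$ and $\Bun_1$, according to the parity of the degree. Every unmarked point $x\in X$ gives a Hecke operator $\HH_x$ on half-densities, which exchanges the components. Identifying the components by the Hecke modification at $t_0$ turns $\HH_x$ into an operator $H_x$ on half-densities on $\Bun_0$.

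\begin{thr}[\cite{Kl}]\label{ThrMain}
For every $x\in X\setminus\{t_0,\ldots,t_m\}$ and $f\in L^2(\Bun)$, the integral defining $\HH_xf$ converges absolutely almost everywhere. The operators $\HH_x$ on $L^2(\Bun)$ are compact, self-adjoint and pairwise commuting. So are the operators $H_x$ on $L^2(\Bun_0)$.
\end{thr}

Klyuev works with $H_x$. The underlying bundle of even degree varies in a one-parameter family, so $H_x$ has an operator-valued kernel depending on two such parameters. He finds the integration measure by locating the zeroes of a differential, and compares the result with the four-point operator on $\Pone$, whose compactness is taken from~\cite{EFK3}. He then treats the operator-valued kernel using the Drinfeld--Simpson theorem and several approximations.

All of these steps can be avoided by keeping the two components separate. In odd degree the generic $\Pone$-bundle does not vary: it is $\Sym^2X$. Hence $L^2(\Bun_1)$ lies in a single representation $\rho$ of $G=\PGL_2(\C)^{m+1}$, namely $L^2((\Pone)^{m+1})$.

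In Section~\ref{SecDef} we write down the Hecke modifications of $\Sym^2X$. In Section~\ref{SecFormula} we deduce that $\HH_x$ acts on $L^2(\Bun_1)$ by integration over the orbits of tori $h(p,\C^\times)\subset G$ indexed by $p\in X$. Consequently
\[
\norm{\HH_xf}^2=\mathrm{const}\cdot\int_{\C^\times}\int_X\big(\rho(h(p,\lambda))f,f\big)\,\abs{dp}^2\,\frac{\abs{d\lambda}^2}{\abs{\lambda}^2}.
\]
In Section~\ref{SecProp} we show that the inner integral decays like a power of $\abs\lambda$ at $0$ and $\infty$, and that the tori generate $G$. These two facts give compactness. Subsection~\ref{SubKernel} derives the explicit formula of~\cite{Kl}; the proof of Theorem~\ref{ThrMain} does not depend on it.

We use Atiyah's classification of bundles, classical identities for elliptic functions and textbook facts about algebraic groups. No statement of~\cite{Kl} and no compactness result in genus zero is assumed. As in~\cite{Kl}, the further conjecture of~\cite{EFK2} that the Hecke operators have no common kernel is not considered.

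\subsection{Attribution}
The final step, replacing a measure on $G$ by an absolutely continuous convolution power, is the method of~\cite{EFK3} in genus zero, which~\cite{Kl} also adapts. The contribution here is the direct reduction of genus one to that step. The model $\Sym^2X$ is due to Atiyah~\cite{At}. Hecke modifications between the two parities on an elliptic curve were used by Levin, Olshanetsky and Zotov~\cite{LOZ} to relate Hitchin systems, and were described explicitly by Boozer~\cite{Boo}. Our coordinates on $\Bun_0$ follow~\cite{Kl}. Lemma~\ref{LemDecay} is a form of the Schur test, and Lemma~\ref{LemGenerate} uses the standard argument of Goursat and Ribet.

\section{Definitions and parametrizations}\label{SecDef}

Write $X=\C/\Lambda$ with $\Lambda=\Z+\Z\tau$. Let $t$ be the coordinate on $\C$ and $D$ a fundamental parallelogram. We lift $x,t_0,\ldots,t_m$ to $\C$ and take $t_0=0$. The odd theta function $\vt$ is entire, its zeroes are simple and form $\Lambda$, and
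\[
\vt(t+1)=-\vt(t),\qquad \vt(t+\tau)=-e^{-\pi i(\tau+2t)}\vt(t).
\]
It is related to the Weierstrass function by
\begin{equation}\label{EqTheta}
\vt(a)^2\vt(b)^2\big(\wp(b)-\wp(a)\big)=\vt'(0)^2\,\vt(a+b)\vt(a-b).
\end{equation}

A holomorphic top form $\omega$ gives a half-density $\abs\omega$ and a measure $\abs{\omega}^2$. We put $d^\times\lambda=\abs{d\lambda/\lambda}^2$. The stable parabolic bundles have no nontrivial automorphisms and form a smooth variety of dimension $m+1$, dense in $\Bun$ (see~\cite[Section 2.2]{EFK3}). By $L^2(\Bun)$ we mean the square-integrable half-densities on this variety. In particular, only generic bundles matter.

Let $E$ be a rank two vector bundle and $l\subset E_c$ a line. Take a frame $e_1,e_2$ near $c$ with $e_1(c)\in l$. The \emph{Hecke modification} $E'$ of $E$ at $(c,l)$ equals $E$ away from $c$ and has the frame $e_1/(t-c),\,e_2$ near $c$. The line spanned by $e_1+ue_2$ is also spanned by $ve_1/(t-c)+e_2$, where
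\begin{equation}\label{EqUV}
uv=t-c.
\end{equation}
Thus any local fiber coordinate $u$ on $\mathbb P(E)$ that vanishes at $l$ gives a local fiber coordinate $v=(t-c)/u$ on $\mathbb P(E')$. The fiber $E'_c$ has a distinguished line $l'=\{v=0\}$.

We have $l'\cong E_c/l$, and the residue gives $E'_c/l'\cong l$. So the tangent lines $T_l\mathbb P(E_c)=\Hom(l,E_c/l)$ and $T_{l'}\mathbb P(E'_c)=\Hom(E_c/l,l)$ are dual to each other. The pairing between them does not depend on the frame, and in coordinates it is
\begin{equation}\label{EqKappa}
\kappa=du\otimes dv.
\end{equation}
Since~\eqref{EqUV} is symmetric, $(\mathbb P(E),l)\mapsto(\mathbb P(E'),l')$ is an involution preserving $\kappa$. It changes the parity of the degree. Applied to the parabolic line at $t_0$, it gives an involution $S_0$ of $\Bun$ exchanging the components.

We need two consequences of Atiyah's classification~\cite{At}.
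\begin{itemize}
\item The generic $\Pone$-bundle of odd degree is $P=\Sym^2X$, with projection $\{\alpha,\beta\}\mapsto\alpha+\beta$. It has four automorphisms over $X$.
\item The generic $\Pone$-bundles of even degree are the quotients $Q_p$ of $\C\times\Pone$ by $(t,w)\sim(t+1,w)\sim(t+\tau,e^{4\pi ip}w)$, where $p\in\C$. We have $Q_p\cong Q_{p'}$ exactly when $p'\in\pm p+\frac12\Lambda$. If $4p\notin\Lambda$, the automorphisms of $Q_p$ over $X$ are the maps $w\mapsto\lambda w$.
\end{itemize}
We trivialize the pullback of $P$ to $\C$ by giving the point $\{\frac t2+r,\frac t2-r\}$ the coordinate $y=\wp(r)$. Put
\[
Y=(\Pone)^{m+1},\qquad T=(\C^\times)^{m+1},\qquad B=D\times (T/\C^\times),
\]
where $\C^\times$ acts diagonally. Let $y_i$, respectively $w_i$, be the coordinate of the parabolic line at $t_i$. Outside null sets we get coverings
\[
Y\to\Bun_1,\quad \mathbf y\mapsto(P,\mathbf y),\qquad\qquad B\to\Bun_0,\quad (p,[\mathbf w])\mapsto(Q_p,\mathbf w)
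\]
of degrees $4$ and $8$. We identify half-densities with their pullbacks, which multiplies squared norms by $4$ and $8$.

Note also that a regular function on the stack $\Bun$ is constant on each component. For $\Bun_1$ this holds because the connected projective variety $Y$ dominates it, and for $\Bun_0$ we apply $S_0$. This is valid for any nonempty set of marked points.

The following lemma is the main computation.

\begin{lem}\label{LemModification}
Let $c,p\in\C$ with $2p\notin\Lambda$. The function
\[
w_{c,p}(\alpha,\beta)=\frac{\vt(\alpha-\frac c2-p)\,\vt(\beta-\frac c2-p)}{\vt(\alpha-\frac c2+p)\,\vt(\beta-\frac c2+p)}
\]
identifies the Hecke modification of $P$ at $c$ along $l=\{y=\wp(p)\}$ with $Q_p$. Under this identification $l'=\{w=1\}$ and $\kappa=\wp'(p)^{-1}dy\otimes dw$.
\end{lem}

\begin{proof}
The function $w=w_{c,p}$ is symmetric, has period $1$ in $\alpha$, and gains the factor $e^{4\pi ip}$ under $\alpha\mapsto\alpha+\tau$. So it defines a meromorphic map from $P$ to $Q_p$ over $X$. With $s=(t-c)/2$, identity~\eqref{EqTheta} gives
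\begin{equation}\label{EqMobius}
w=\frac{\vt(s-p)^2\,\big(y-\wp(s-p)\big)}{\vt(s+p)^2\,\big(y-\wp(s+p)\big)}.
\end{equation}
This is a M\"obius transformation of $y$ with coefficients entire in $t$. By~\eqref{EqTheta} again, its determinant is $\vt'(0)^2\vt(t-c)\vt(2p)$. Hence our map is an isomorphism away from $c$.

Near $c$ take $u=y-\wp(s+p)$ and $v=2s/u$. Then
\[
w=\frac{\vt(s-p)^2}{\vt(s+p)^2}\left(1+\frac{\wp(p+s)-\wp(p-s)}{2s}\,v\right).
\]
The coefficients are holomorphic at $s=0$, and there $w=1+\wp'(p)v$. As $\wp'(p)\neq0$, all three claims follow.
\end{proof}

\section{Formulas for the Hecke operator}\label{SecFormula}

\subsection{The definition}
Let $Z$ be the stack of parabolic bundles with one more line $l$ at $x$, and let $\iota$ be the involution of $Z$ given by modification at $(x,l)$. Let $q_1\colon Z\to\Bun$ forget $l$, and put $q_2=q_1\circ\iota$. Both maps are $\Pone$-bundles. Denote their relative canonical bundles by $K_1,K_2$, so that $K_Z=q_j^*K_{\Bun}\otimes K_j$ for $j=1,2$. The pairing~\eqref{EqKappa} is a nowhere vanishing section of $K_1\otimes K_2$. Multiplication by it is an isomorphism
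\begin{equation}\label{EqIso}
q_1^*K_{\Bun}\longrightarrow K_Z\otimes K_2=q_2^*K_{\Bun}\otimes K_2^{2}.
\end{equation}
For a half-density $f$ on $\Bun$ we can therefore integrate $\abs\kappa\,q_1^*f$ along the fibers of $q_2$. The result is the \emph{Hecke operator}
\[
\HH_xf=q_{2*}\big(\abs\kappa\,q_1^*f\big).
\]
For $f\geq0$ it is always defined, if we allow the value $+\infty$. We also write $S_0$ for the unitary involution of $L^2(\Bun)$ induced by $S_0$, and let $H_x$ be the restriction of $\HH_xS_0$ to $L^2(\Bun_0)$.

\begin{rem}
In~\cite{EFK2} and~\cite{Kl} the operator is defined in the same way, using an isomorphism between the two sides of~\eqref{EqIso} supplied by~\cite[Theorem 1.1]{EFK2}. Its ratio to ours is a regular function on $Z$, hence constant on each component. So the definitions agree up to normalization. We have normalized by means of the form $dt$.
\end{rem}

\subsection{Integration over orbits}
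Let $f$ be a half-density on $Y$, and let $2p\notin\Lambda$. Formula~\eqref{EqMobius} with $c=x$ and $t=t_i$ gives new coordinates $w_i=w_i(p,y_i)$ on $Y$. Define a function $F$ by
\begin{equation}\label{EqF}
f=F(p,\mathbf w)\,\left|\frac{dw_0}{w_0}\wedge\cdots\wedge\frac{dw_m}{w_m}\right|.
\end{equation}
Let $\omega=\bigwedge_{i=1}^m d\log(w_i/w_0)$ be the invariant volume form on $T/\C^\times$.

\begin{prop}\label{PropOrbit}
For a half-density $f$ on $\Bun_1$, the half-density $\HH_xf$ is given on $B$ by
\[
\HH_xf=\left(\int_{\C^\times}F(p,\lambda\mathbf w)\,d^\times\lambda\right)\abs{dp\wedge\omega}.
\]
\end{prop}

\begin{proof}
Use $(p,\mathbf y)$, or equivalently $(p,\mathbf w)$, as local coordinates of the generic point $(P,\mathbf y,l=\wp(p))$ of $Z$. By Lemma~\ref{LemModification}, $\iota$ sends this point to $(Q_p,\mathbf w,1)$. The fiber of $q_2$ through it consists of the points $\iota(Q_p,\mathbf w,\mu)$ with $\mu\in\Pone$. Along the fiber of $q_1$ we have $dl=\wp'(p)\,dp$, so the same lemma says that $\kappa=dp\otimes d\mu$ at $\mu=1$.

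Now $(Q_p,\mathbf w,\mu)\cong(Q_p,\mu^{-1}\mathbf w,1)$ for $\mu\neq0,\infty$. Hence, up to two points, the fiber of $q_2$ is the orbit $\{(p,\lambda\mathbf w):\lambda\in\C^\times\}$, and $\abs\kappa=\abs{dp}\otimes\abs{dw_0/w_0}$. Multiplying by~\eqref{EqF} we get
\[
\abs\kappa\,q_1^*f=F(p,\mathbf w)\,\abs{dp\wedge\omega}\otimes\abs{dw_0/w_0}^2,
\]
and it remains to integrate over the orbit.
\end{proof}

\subsection{Change of variable $y_0=\wp(q)$}\label{SubKernel}
We now recover the formula of~\cite{Kl}. Put $\xi=x/2$; this is the parameter called $x$ in that formula. Put $\tilde\vt(t,b)=\vt(t-b)/\vt(-b)$. Let $\eta$ be an affine function of $\wp$ with branch values $0,1,a,\infty$. Kontsevich's polynomial is
\[
\Phi=(\sigma_2-a)^2-4(\sigma_1-1-a)\sigma_3,
\]
where $\sigma_1,\sigma_2,\sigma_3$ are the elementary symmetric functions of its three arguments. On $B$ we set $w_0=1$ and trivialize half-densities by $\abs{dp\wedge dw_1\wedge\cdots\wedge dw_m}$.

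\begin{thr}[\cite{Kl}]\label{ThrKernel}
We have
\[
(H_xf)(p,w_1,\ldots,w_m)=\frac12\int_Df(q,z_1,\ldots,z_m)\prod_{i=1}^m\left|\frac{\partial z_i}{\partial w_i}\right|K(p,q)\,\abs{dq}^2,
\]
where, for a constant $C_x>0$,
\begin{gather}
z_i=\frac{\tilde\vt(t_i,\xi-p+q)\,w_i-\tilde\vt(t_i,\xi+p+q)}{\tilde\vt(t_i,\xi-p-q)\,w_i-\tilde\vt(t_i,\xi+p-q)},\label{EqZ}\\
K(p,q)=C_x\left|\frac{\eta'(p)\,\eta'(q)}{\Phi(\eta(p),\eta(q),\eta(\xi))}\right|.\label{EqK}
\end{gather}
\end{thr}

\begin{proof}
Apply Proposition~\ref{PropOrbit} to $S_0f$, with $p$ generic. Let $\mathbf y\in Y$ be the point with $w$-coordinates $(\lambda,\lambda w_1,\ldots,\lambda w_m)$, and write $y_0=\wp(q)$. Then $\lambda=w_{x,p}(q,-q)$, a function of degree two on $X$. By Lemma~\ref{LemModification} with $c=0$, we have $S_0(P,\mathbf y)=(Q_q,1,z_1,\ldots,z_m)$, where $z_i$ is the value of $w_{0,q}$ at the parabolic line over $t_i$. Put $K=\abs{\partial_q\log\lambda}$. Since $q$ depends only on $\lambda$, and $z_i$ only on $q$ and $w_i$, definition~\eqref{EqF} gives
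\[
F(p,\lambda\mathbf w)\,\abs\omega=K^{-1}f(q,z_1,\ldots,z_m)\prod_{i=1}^m\left|\frac{\partial z_i}{\partial w_i}\right|\abs{dw_1\wedge\cdots\wedge dw_m}.
\]
As $d^\times\lambda=K^2\abs{dq}^2$, the integral has the stated form.

Both $w_i=w_{x,p}/\lambda$ and $z_i=w_{0,q}$ are coordinates on the fiber of $P$ over $t_i$, so it suffices to check~\eqref{EqZ} at three points. Substituting $\{\pm q,t_i\mp q\}$ gives $z_i=0,\infty$ respectively, and $w_i=\tilde\vt(t_i,\xi+p\pm q)/\tilde\vt(t_i,\xi-p\pm q)$. Substituting $\{\xi-p,t_i-\xi+p\}$ gives $w_i=\infty$ and $z_i=\tilde\vt(t_i,\xi-p+q)/\tilde\vt(t_i,\xi-p-q)$. These values agree with~\eqref{EqZ}.

Finally, \eqref{EqMobius} gives
\[
K=\left|\frac{\eta'(q)\big(\eta(p+\xi)-\eta(p-\xi)\big)}{\big(\eta(q)-\eta(p+\xi)\big)\big(\eta(q)-\eta(p-\xi)\big)}\right|.
\]
So~\eqref{EqK} follows from the classical formula $\wp(p-\xi)-\wp(p+\xi)=\wp'(p)\wp'(\xi)/(\wp(p)-\wp(\xi))^2$ and the identity
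\[
\Phi(\eta(p),r,\eta(\xi))=\big(\eta(p)-\eta(\xi)\big)^2\big(r-\eta(p+\xi)\big)\big(r-\eta(p-\xi)\big).
\]
The two sides of this identity are quadratic in $r$ with equal leading coefficients, so we compare roots. By the group law, $\eta(p),\eta(p\pm\xi),\eta(\xi)$ are the abscissas of three collinear points of the Legendre cubic. Thus they are the roots of a polynomial $r(r-1)(r-a)-(\mu r+\nu)^2$. Then $\sigma_1=1+a+\mu^2$, $\sigma_2=a-2\mu\nu$ and $\sigma_3=\nu^2$, so $\Phi=0$.
\end{proof}

\begin{rem}
Let $m=0$. In the coordinate $\eta$, the operator of Theorem~\ref{ThrKernel} has kernel $C_x/\abs\Phi$. Up to a constant, this is the Hecke kernel for $\Pone$ with parabolic points $0,1,a,\infty$, see~\cite{Ko} and~\cite[Section 5]{EFK3}. We thus obtain the comparison with genus zero made in~\cite{Kl}. In it, $L^2(\Bun_0)$ corresponds to the half-densities on the $\eta$-line that are invariant under translation of $p$ by half-periods.
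\end{rem}

\section{Properties of the Hecke operators}\label{SecProp}

\subsection{The operators are bounded}
Let $\rho$ be the unitary representation of $G=\PGL_2(\C)^{m+1}$ on $L^2(Y)$ by pushforward of half-densities. Let $h(p,\lambda)\in G$ be the transformation $\mathbf w\mapsto\lambda\mathbf w$ in the coordinates $w_i(p,y_i)$. Define
\[
A(\lambda)=\int_D\rho(h(p,\lambda))\,\abs{dp}^2.
\]
All integrals of operators are taken in the weak sense. If $F_1,F_2$ correspond to $f_1,f_2\in L^2(Y)$ by~\eqref{EqF}, then
\begin{equation}\label{EqA}
(A(\lambda)f_1,f_2)=\int_{D\times T}F_1(p,\mathbf w)\,\overline{F_2(p,\lambda\mathbf w)},
\end{equation}
where $D\times T$ carries the measure $\abs{dp}^2\,d^\times w_0\cdots d^\times w_m$.

\begin{lem}\label{LemDecay}
There is a constant $C$ such that $\norm{A(\lambda)}\leq C\min(\abs\lambda,\abs\lambda^{-1})^{1/4}$.
\end{lem}

\begin{proof}
Write $y_0=\wp(r)$ with $r\in D$. Then $w_0(p,y_0)$ is the product of the two ratios $\vt(b-p)/\vt(b+p)$ with $b=-\frac x2\pm r$, and $b$ stays in a bounded set. The function $\vt$ is locally bounded, and $1/\abs\vt$ is locally integrable because the zeroes are simple. Hence these ratios and their inverses have norm at most $C$ in $L^1(D)$, for some $C$ independent of $r$. By the Cauchy--Schwarz inequality,
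\[
\int_D\abs{w_0(p,y_0)}^{\pm1/2}\,\abs{dp}^2\leq C\qquad\text{for all }y_0.
\]
Integrating against $\abs{f_j}^2$ over $Y$, we get $\int_{D\times T}\abs{w_0}^{\pm1/2}\abs{F_j}^2\leq C\norm{f_j}^2$.

For $\eps=\pm\frac14$, the absolute value of the integrand in~\eqref{EqA} equals
\[
\abs\lambda^{\eps}\cdot\abs{w_0}^{\eps}\abs{F_1(p,\mathbf w)}\cdot\abs{\lambda w_0}^{-\eps}\abs{F_2(p,\lambda\mathbf w)}.
\]
The measure is invariant under $\mathbf w\mapsto\lambda\mathbf w$, so Cauchy--Schwarz bounds the integral by $C\abs\lambda^\eps\norm{f_1}\norm{f_2}$.
\end{proof}

This bound is integrable with respect to $d^\times\lambda$. Therefore $A=\int_{\C^\times}A(\lambda)\,d^\times\lambda$ is a bounded operator on $L^2(Y)$, and it is the norm limit of
\[
A_R=\int_{1/R\leq\abs\lambda\leq R}A(\lambda)\,d^\times\lambda\qquad\text{as }R\to\infty.
\]
Let $f\in L^2(\Bun_1)$ be nonnegative. Square the formula of Proposition~\ref{PropOrbit}, and combine one of the two integrals over $\C^\times$ with the integral over $T/\C^\times$. By Tonelli's theorem,
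\begin{equation}\label{EqNorm}
\norm{\HH_xf}^2_{L^2(B)}=\int_{\C^\times}\int_{D\times T}F(p,\mathbf w)\,\overline{F(p,\lambda\mathbf w)}\;d^\times\lambda=(Af,f)_{L^2(Y)}<\infty.
\end{equation}
For arbitrary $f\in L^2(\Bun_1)$, applying this to $\abs f$ shows that the integral $\HH_xf$ converges absolutely almost everywhere, and then~\eqref{EqNorm} holds by Fubini's theorem. Thus $\HH_x\colon L^2(\Bun_1)\to L^2(\Bun_0)$ is bounded.

For the other block, note that nonnegative half-densities $f,g$ on $\Bun$ satisfy
\begin{equation}\label{EqSymmetric}
(\HH_xf,g)=\int_Z\abs\kappa\;q_1^*f\;q_2^*g=(f,\HH_xg),
\end{equation}
because $\iota$ exchanges $q_1$ with $q_2$ and preserves $\kappa$. By duality, convergence and boundedness on $L^2(\Bun_0)$ follow from those on $L^2(\Bun_1)$.

\subsection{The operators are self-adjoint and commute}
By linearity~\eqref{EqSymmetric} holds on all of $L^2(\Bun)$, so $\HH_x$ is self-adjoint. The modification $S_0$ changes nothing near $x$. It therefore acts on $Z$ compatibly with $q_1,q_2$ and $\kappa$, and commutes with $\HH_x$. Hence $H_x$ is self-adjoint too.

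Let $x\neq x'$, and let $Z'$ be the stack of parabolic bundles with additional lines at $x$ and $x'$. Let $\pi\colon Z'\to\Bun$ forget the two lines, and let $\pi'\colon Z'\to\Bun$ modify along both. The order of the modifications does not matter. So each of $\HH_x\HH_{x'}f$ and $\HH_{x'}\HH_xf$ is the integral of $\pi'^*f$ over the fibers $\Pone\times\Pone$ of $\pi$, formed with the absolute value of an isomorphism
\[
\pi'^*K_{\Bun}\longrightarrow\pi^*K_{\Bun}\otimes K_\pi^2
\]
obtained by applying~\eqref{EqIso} twice. The ratio of the two isomorphisms is a regular function on $Z'$, hence constant on each component. Thus $H_xH_{x'}=cH_{x'}H_x$ for some $c>0$. These two products are adjoint to each other and so have equal norms, which forces them to be equal. This says that $\HH_x$ and $\HH_{x'}$ commute on $L^2(\Bun_0)$. Conjugation by $S_0$ gives the same on $L^2(\Bun_1)$.

\subsection{The operators are compact}
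Let $X^\circ$ be $X$ without its $2$-torsion points, and put $V=X^\circ\times\C^\times$ and $s_i=(t_i-x)/2$. By~\eqref{EqMobius}, the $i$-th component of $h(p,\lambda)$ is the M\"obius transformation that fixes the two distinct points $\wp(s_i-p)$, $\wp(s_i+p)$ and has derivative $\lambda$ at the first one. In particular, $h\colon V\to G$ is a morphism of algebraic varieties.

\begin{lem}\label{LemGenerate}
For some $n$ the map $V^n\to G$, $(v_1,\ldots,v_n)\mapsto h(v_1)\cdots h(v_n)$, is surjective.
\end{lem}

\begin{proof}
The variety $V$ is irreducible, and $h(V)$ contains $1$ and is stable under inversion. Under these conditions the subgroup $\Gamma$ generated by $h(V)$ is Zariski closed, connected and equal to $h(V)^n$ for some $n$, see~\cite[Proposition 2.2]{Bor}. We must show that $\Gamma=G$.

Each projection $\pr_i\colon\Gamma\to\PGL_2$ is onto. Otherwise its image is connected of dimension at most two, hence solvable, and fixes a point of $\Pone$. But no point belongs to $\{\wp(s_i-p),\wp(s_i+p)\}$ for all $p$.

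Let $N_j\subset\Gamma$ be the kernel of $\pr_j$, and let $i\neq j$. The normal subgroup $\pr_i(N_j)$ is trivial or equal to $\PGL_2$. If it is trivial, then $\pr_i$ is the composition of $\pr_j$ with an algebraic automorphism of $\PGL_2$, that is, with conjugation by some $\gamma$. Comparing attracting fixed points for $\abs\lambda<1$ gives
\[
\wp(s_i-p)=\gamma\big(\wp(s_j-p)\big)\qquad\text{for all }p.
\]
The two sides ramify at $s_i+\frac12\Lambda$ and $s_j+\frac12\Lambda$ respectively. So $t_i-t_j\in\Lambda$, a contradiction.

Thus $\pr_i(N_j)=\PGL_2$ for all $j\neq i$. The iterated commutator of these subgroups $N_j$ lies in each of them, and it still maps onto $\PGL_2$ under $\pr_i$ because $\PGL_2$ is perfect. Hence $\Gamma$ contains the $i$-th factor of $G$ for every $i$.
\end{proof}

The next lemma is a special case of a theorem of Harish-Chandra. We include a direct proof.

\begin{lem}\label{LemLOne}
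For $\phi\in L^1(G)$, the operator $\rho(\phi)=\int_G\phi(g)\rho(g)\,dg$ is compact.
\end{lem}

\begin{proof}
The compact group $U=\mathrm{PSU}(2)^{m+1}$ acts transitively on $Y$. Identify half-densities with functions using the $U$-invariant probability measure. Since $\norm{\rho(\phi)}\leq\norm\phi_{L^1}$, we may assume that $\abs\phi\leq1$ and that $\phi$ is supported in a compact set $\Omega=U\Omega$. For continuous $f$ and any $\mathbf y\in Y$, replacing $g$ by $kg$ and averaging over $k\in U$ gives
\[
\abs{(\rho(\phi)f)(\mathbf y)}\leq\int_\Omega\abs{(\rho(g)f)(\mathbf y)}\,dg=\int_\Omega\norm{\rho(g)f}_{L^1}\,dg\leq\operatorname{vol}(\Omega)\,\norm f_{L^2}.
\]
For an orthonormal basis $(f_j)$ of continuous functions it follows that $\sum_j\abs{(\rho(\phi)f_j)(\mathbf y)}^2\leq\operatorname{vol}(\Omega)^2$. Integrating over $Y$, we see that $\rho(\phi)$ is Hilbert--Schmidt.
\end{proof}

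We can now finish the proof of Theorem~\ref{ThrMain}. Take $n$ from Lemma~\ref{LemGenerate}. Then $A_R^n=\int_G\rho(g)\,d\nu(g)$, where $\nu$ is the image of a finite absolutely continuous measure under the map $V^n\to G$. A surjective morphism of smooth irreducible complex varieties is a submersion outside a proper closed subvariety, which has measure zero. Hence $\nu$ is absolutely continuous, and $A_R^n$ is compact by Lemma~\ref{LemLOne}.

The operator $A_R$ is self-adjoint because $A(\lambda)^*=A(\lambda^{-1})$. So $A_R$ is compact, and so is the norm limit $A$. By~\eqref{EqNorm}, the block $\HH_x\colon L^2(\Bun_1)\to L^2(\Bun_0)$ takes weakly null sequences to norm null sequences, which means that it is compact. The other block is its adjoint. Therefore $\HH_x$ and $H_x$ are compact.\qed

\end{document}
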